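# Optimal positivity bounds for the polarized structure function from Mellin moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately integer Mellin moments fix the polarized structure function $xg_1(x,Q^2)$ when no parametrization is used and the only prior information is $|\Delta f|\le f$ at the input scale. QCD evolution turns this condition into a pointwise bound. With $n$ moments the allowed interval shrinks as $n^{-\nu}$, up to explicit logarithms, where $\nu$ is the integrated cusp anomalous dimension. For the truncated first moment it shrinks as $n^{-1-\nu}$, faster than the Chebyshev–Markov–Stieltjes rate $n^{-1}$. We obtain the sharp constants at LO, NLO and NNLO, for $g_1$ and for the quark and gluon helicity distributions. We also obtain the sharp law for moments known only to an accuracy $\varepsilon$. No reconstruction method using the same information can improve these results.

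## 1 Introduction

QCD predictions for polarized deep inelastic scattering are simplest for Mellin moments, whereas measurements are made at fixed Bjorken $x$. An analysis based on integer moments must therefore reconstruct a function from limited information.

Polynomial reconstructions were introduced by Ynduráin [1] and by Parisi and Sourlas [2]. Atashbar Tehrani and Khorramian [3] used ten moments, a Jacobi expansion and a valon ansatz to obtain $xg_1$ and the polarized parton distribution functions (PPDFs) at NLO. The Jacobi analysis was later extended to NNLO [4], and NNLO global fits are now available [5–7]. The error from truncating the expansion is not bounded in Ref. [3].

The same problem arises for lattice moments. Recent approaches use Gaussian processes [8], neural networks [9] or Tikhonov regularization [10], and their uncertainties depend on the chosen prior or penalty. In the tests of Ref. [10], the total error band contained the original curve at 61% of the points on average.

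Rigorous results have a narrower scope. The Chebyshev–Markov–Stieltjes inequalities [11] bound an integrated distribution with an error of order $1/n$, but do not bound point values. Positivity has been used to constrain the moments themselves [12] and, through convex duality, to bound smeared spectral functions [13]. For noisy moments, logarithmic stability is known under Sobolev assumptions [14].

In this paper we combine positivity at a low scale with the smoothing produced by evolution. We find the exact asymptotic size of the resulting interval for $g_1$, without assuming that the competing inputs are smooth. To our knowledge these are the first sharp pointwise bounds of this kind. The improvement over Ref. [3] concerns the reconstruction and its error. We do not refit data or give a new value of $\alpha_s$.

The argument builds on approximation theory. The periodic extremal problem of Section 4 was solved by Dzyadyk [15] for symmetric bounds and fractional orders below one, and by Hörmander and Babenko [16] for asymmetric bounds and integer orders. Algebraic approximation of fractional integrals and truncated powers was studied by Motornyi and Motornaya [17]. Rescaling to band-limited functions goes back to Bernstein (see Ref. [18]). What we add is the treatment of variable two-sided bounds, of the full QCD kernels with singlet mixing, and of noisy moments.

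Section 2 specifies the input distributions. Section 3 derives the form of the QCD kernels. Section 4 gives the bounds for finite $n$ and solves a model problem. Section 5 applies this solution to QCD, and Section 6 contains the results and conclusions.

## 2 Polarized input distributions

Let $i$ run over the quarks, antiquarks and gluon, with a fixed number $n_f\le6$ of massless flavors. At the input scale put

$$w_i(y)=yf_i(y,Q_0^2),\qquad h_i(y)=y\Delta f_i(y,Q_0^2).$$

The unpolarized functions $w_i$ are given. We call an input *admissible* if it is measurable and

$$|h_i(y)|\le w_i(y).\tag{2.1}$$

This is the LO positivity condition [19]. Beyond LO it is a scheme-dependent assumption, commonly imposed in fits. Any other envelope with the properties below can replace $w_i$.

The moments are

$$a_j(h_i)=\int_0^1y^jh_i(y)\,dy=\Delta f_i(N=j+2,Q_0^2),\qquad j\ge0 .$$

Let $h_i^0=A_iw_i$ be a reference input which supplies their values. For the asymptotic results we assume that $w_i$ and $A_i$ are continuous on $(0,1)$, and that

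$$\sqrt y\,w_i\ \text{ is bounded},\qquad (1-|A_i|)\,w_i\ge c\,[y(1-y)]^{p_0}\tag{2.2}$$

for some $c,p_0>0$. Inputs competing with $h_i^0$ need only be admissible.

We consider two kinds of information, imposed for each $i$.

* **Case I.** The first $n$ moments are exact: $a_j(h_i)=a_j(h_i^0)$ for $j<n$. Evolution at fixed $N$ is invertible, so these moments may be specified at any scale. Ref. [3] uses $n=10$.
* **Case II.** All moments are known approximately: $\sum_{j\ge0}|a_j(h_i)-a_j(h_i^0)|^2\le\varepsilon^2$.

The answer will depend on an effective moment number,

$$N_*=n\sqrt{\frac{x}{1-x}}\quad\text{(I)},\qquad N_*=\frac2\pi\,\frac{\sqrt x}{1-x}\,\ln\frac1\varepsilon\quad\text{(II)}.\tag{2.3}$$

## 3 The theoretical background of the QCD evolution

A Mellin convolution with $P(z)$ acts on $h$ as

$$\int_0^{\ln(1/x)}\kappa(u)\,h(xe^u)\,du,\qquad \kappa(u)=e^{-u}P(e^{-u}).$$

Successive Mellin convolutions become ordinary convolutions of kernels supported in $u\ge0$. The Laplace transform of $\kappa$ at $s$ is the moment of $P$ at $N=s+1$. Define

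$$G_\mu(u)=\frac{u_+^{\mu-1}}{\Gamma(\mu)},\qquad G_0=\delta,\qquad G_\mu^{(l)}=(-\partial_\mu)^lG_\mu .$$

The transform of $G^{(l)}_\mu$ is $s^{-\mu}\ln^ls$. Let $D_j=[\ln^ju/u]_+$, with the subtraction made on $[0,1]$. Its transform is a polynomial of degree $j+1$ in $\ln s$, equal to $-\ln s-\gamma_E$ for $j=0$.

Let $\mathcal R$ be the class of locally integrable $\rho$, vanishing for $u<0$, such that

$$\int_{-\infty}^{L}|\rho(u+\delta)-\rho(u)|\,du=O(\delta^\gamma)\quad\text{for all }L\text{ and all }\gamma<1 .$$

It contains every $\rho$ that is $C^1$ for $u>0$ and has $|\rho|+u|\rho'|$ bounded by a power of $|\ln u|$ near zero.

We use two properties of the $\overline{\rm MS}$ results through NNLO [20, 21].

1. The splitting kernels are $\delta_{ii'}(c_iD_0+\tilde c_i\delta)+R_{ii'}$. Here $R_{ii'}$ is a polynomial in $\alpha_s$ with coefficients in $\mathcal R$. The cusp coefficients satisfy $c_g=\frac94c_q>0$, and $c_q,\tilde c_q$ are common to all quarks and antiquarks.
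2. Through order $\alpha_s^\ell$, the quark coefficient function is a combination of $\delta,D_0,\dots,D_{2\ell-1}$, plus an element of $\mathcal R$. The transform of this combination is a polynomial $\Pi(\ln s)$ of degree $2\ell$ with positive leading coefficient. The gluon and pure-singlet coefficient functions belong to $\mathcal R$.

Evolution means the exact solution of the DGLAP equations with these fixed-order kernels. For $Q\ge Q_0$ set

$$\nu_i=\int_{Q_0^2}^{Q^2}c_i\,d\ln Q'^2,\qquad Z_i=\exp\Big(\int_{Q_0^2}^{Q^2}\tilde c_i\,d\ln Q'^2-\gamma_E\nu_i\Big).$$

The observables $\mathcal O$ are $xg_1$, $x\Delta q$ and $x\Delta g$, labelled by $r=0$. We also treat the truncated first moments $\int_x^1g_1\,dy$, $\int_x^1\Delta q\,dy$ and $\int_x^1\Delta g\,dy$, labelled by $r=1$. Put $\mu=\nu_g+r$ for the gluon observables and $\mu=\nu_q+r$ for the others.

**Lemma 1.** *For $\mu>0$, each observable has the form*

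$$\mathcal O=\sum_i\int_0^1k_i(y)h_i(y)\,dy,\qquad k_i(y)=\frac1y\,\kappa_i\Big(\ln\frac yx\Big),\tag{3.1}$$

$$\kappa_i=\Pi_i(-\partial_\mu)G_\mu+G_{\nu_q+r}*\rho_i,\qquad\rho_i\in\mathcal R.\tag{3.2}$$

*For $g_1$, $\Pi_i=\frac12e_i^2Z_q\Pi$ for quarks and antiquarks, and $\Pi_g=0$. For the distribution of parton $i'$, $\Pi_i=\delta_{ii'}Z_i$.*

*Proof.* Without $R_{ii'}$, the evolution kernel is $Z_iG_{\nu_i}$. Expand the full kernel in its Dyson series in $R$. In a term with $m\ge1$ insertions, the $G$ factors combine to $G_{\nu_q}*G_\sigma$ with $0\le\sigma\le\nu_g-\nu_q$.

The mass of $G_\sigma$ on $[0,L]$ is $L^\sigma/\Gamma(1+\sigma)$, which is uniformly bounded. Placing a finite difference on one factor $R$ bounds the $\mathcal R$ seminorm of the ordered integral of $G_\sigma*R*\dots*R$ by $C^m/m!$. The series therefore converges, and the evolution kernel is

$$\delta_{ii'}Z_iG_{\nu_i}+G_{\nu_q}*\rho_{ii'},\qquad\rho_{ii'}\in\mathcal R .$$

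Convolution with a locally finite measure on $[0,\infty)$ preserves $\mathcal R$. So does convolution with $D_j$, because

$$\int_0^1\min(u,\delta)^\gamma\,|\ln u|^j\,\frac{du}u=O(\delta^\gamma|\ln\delta|^{j+1}).$$

Applying the coefficient functions gives (3.2) for $r=0$. Taking the truncated first moment is a further convolution with $G_1$. ∎

For $0<\gamma<2$, let $\mathcal B^\gamma$ be the Besov space of integrable functions whose second difference with step $\delta$ has $L^1$ norm $O(\delta^\gamma)$. Locally, this space is preserved by smooth multipliers and smooth changes of variable [22].

The second difference of $G_{\nu_q+r}*\rho$ is the convolution of the first differences of its two factors. Hence this function is locally in $\mathcal B^\gamma$ for every $\gamma<\mu_0$, where $\mu_0=1+\min(\nu_q+r,1)$. From now on we assume

$$0<\mu<\mu_0,\tag{3.3}$$

and fix $\gamma$ with $\mu<\gamma<\min(\mu_0,\mu+1)$.

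## 4 The method of the moment analysis

The values of $\mathcal O$ over all admissible inputs compatible with the moments form an interval $[\mathcal O^-,\mathcal O^+]$. For any polynomial $p=\sum_jp_jy^j$,

$$\Big|\int k_ih_i\,dy-\sum_jp_ja_j(h_i)\Big|\le\int|k_i-p|\,w_i\,dy.\tag{4.1}$$

The admissible set is convex and weak-* compact. Sion's minimax theorem [23] therefore gives the classical duality [11]

$$\pm\mathcal O^\pm=\sum_i\inf_p\Big\{\pm\sum_jp_ja_j(h_i^0)+\int_0^1|k_i-p|\,w_i\,dy\Big\}.\tag{4.2}$$

In Case I, $\deg p<n$. In Case II, the degree is unrestricted and $\varepsilon(\sum_jp_j^2)^{1/2}$ is added inside the braces. These formulas hold for every $n$ and $\varepsilon$, and each trial polynomial gives a valid bound.

The Jacobi expansion is one such trial. Write $g_1(N,Q^2)=\sum_iK_i(N)\Delta f_i(N,Q_0^2)$, and let $\Theta_l(x)=\sum_jc^{(l)}_jx^j$ be the orthonormal Jacobi polynomials. The reconstruction of Ref. [3] corresponds to

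$$p_i(y)=x^\beta(1-x)^\alpha\sum_{l<n}\Theta_l(x)\sum_{j\le l}c_j^{(l)}K_i(j+2)\,y^j .$$

Thus (4.1) supplies an error bound for that method, and (4.2) optimizes over all choices of $p$.

To evaluate the optimum we first solve a problem with constant bounds. Let $|A|<1$ and $\theta=(1+A)/2$. Let $S$ be the $2\pi$-periodic square wave equal to $1-A$ on $(0,2\pi\theta)$ and to $-1-A$ on $(2\pi\theta,2\pi)$. It has mean zero. Define the periodic kernel

$$W_\mu(t)=\frac{(2\pi)^{\mu-1}}{\Gamma(\mu)}\,\zeta\Big(1-\mu,\frac t{2\pi}\Big),\qquad0<t<2\pi,$$

where $\zeta$ is the Hurwitz zeta function. It has mean zero, satisfies $W_{\mu+1}'=W_\mu$, and obeys $\int_0^{2\pi}W_\mu e^{-ikt}dt=(ik)^{-\mu}$ for $k\ne0$. Set

$$U_\mu(A)=\max_s\int_0^{2\pi}W_\mu(t)S(t-s)\,dt=\frac{2(2\pi)^\mu}{\Gamma(1+\mu)}\max_{0\le a<1}\big[\zeta(-\mu,\{a+\theta\})-\zeta(-\mu,a)\big].\tag{4.3}$$

Braces denote the fractional part, and $\zeta(-\mu,0)=\zeta(-\mu)$.

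**Lemma 2.** *Let $0<\mu<2$. Suppose that $H$ is $2\pi$-periodic, satisfies $-1-A\le H\le1-A$, and is orthogonal to the trigonometric polynomials of degree below $m$. Then*

$$\int_0^{2\pi}W_\mu H\,dt\le m^{-\mu}U_\mu(A).$$

*For $\mu\le1$ the maxima in (4.3) occur at $s=a=0$.*

*Proof.* Throughout, $T$ is a real trigonometric polynomial of degree below $m$. Suppose that $V=W_\mu-T$ has the sign of $S(mt-s)$. Then

$$\int W_\mu H=\int VH\le\int V\,S(mt-s)=m^{-\mu}\int W_\mu\,S(t-s).\tag{4.4}$$

It suffices to find such $T$ and $s$.

*Orders $\mu\le1$.* Fix $2m-1$ nodes in $(0,2\pi)$, and let $T$ interpolate $e^{-\lambda t}$ there, with $\lambda>0$. The derivative of $e^{\lambda t}(e^{-\lambda t}-T)$ is $-e^{\lambda t}(T'+\lambda T)$. It has at most $2m-2$ zeros in $(0,2\pi)$, counted with multiplicity.

By Rolle's theorem, the remainder $e^{-\lambda t}-T$ has simple zeros at the nodes and no other zeros. Its sign before the first node is independent of $\lambda$ by continuity, and is positive for large $\lambda$.

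For $\mu<1$,

$$W_\mu(t)-W_\mu(\pi)=\frac{\sin\pi\mu}{\pi}\int_0^\infty\frac{e^{-\lambda t}-e^{-\lambda\pi}}{1-e^{-2\pi\lambda}}\,\lambda^{-\mu}\,d\lambda .$$

The interpolation remainder of $W_\mu$ therefore has the same strict sign pattern. For $W_1=\frac12-\frac t{2\pi}$, Rolle's theorem applies directly, and the sign follows by letting $\lambda\to0$.

Choosing the jumps of $S(mt)$ as nodes gives (4.4) with $s=0$. Taking $m=1$ and $H=S(t-s)$ locates the maximum in (4.3). We have also shown that $W_\mu-T$ never has more than $2m-1$ zeros in $(0,2\pi)$.

*Orders $1<\mu<2$.* Choose a maximizing $s$. Stationarity in $s$ says that the sums of $W_\mu$ over the upward and the downward jumps of $S(mt-s)$ are equal. Every $T$ satisfies the same relation. Since the $T$ form a space of dimension $2m-1$ and are determined by their values at these points, one of them interpolates $W_\mu$ at all $2m$ jumps.

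By the first part, $V'=W_{\mu-1}-T'$ has at most $2m-1$ zeros in $(0,2\pi)$. The circle thus splits into at most $2m$ arcs on which the continuous function $V$ is strictly monotone. Having $2m$ zeros, $V$ changes sign at each of them and nowhere else.

Finally, $\int V\,S(mt-s)=m^{-\mu}U_\mu(A)\ge0$, because $U_\mu(A)$ is the maximum of a function of $s$ with mean zero. This fixes the overall sign. It also shows that $U_\mu(A)>0$, as does (4.4) for $\mu\le1$. ∎

We need the same result on the line. Choose an even Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-\frac14,\frac14]$ and $\hat\varphi=0$ outside $[-\frac12,\frac12]$. With $\varphi_\tau(t)=\tau\varphi(\tau t)$, Taylor's formula gives

$$\|F-\varphi_\tau*F\|_1\le C\tau^{-2}\|F''\|_1.\tag{4.5}$$

Put $J_l=G_\mu^{(l)}-\varphi*G_\mu^{(l)}$. Since $\mu<2$, the function $G_\mu^{(l)}$ is a compactly supported integrable function plus a function with integrable second derivative. Hence $J_l\in L^1$.

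Also, $\hat J_0(\xi)=(i\xi)^{-\mu}$ for $|\xi|\ge\frac12$. Let $H$ be bounded and $2\pi$-periodic, with no harmonics $|k|<1/(2b)$. Then

$$\int_{\mathbb R}J_0(t)H(bt)\,dt=b^{-\mu}\int_0^{2\pi}W_\mu H\,dt.\tag{4.6}$$

This holds for each harmonic, and follows in general by taking Fejér means.

**Lemma 3.** *Suppose that $-1-A\le H\le1-A$ on $\mathbb R$, and that $\int PH=0$ whenever $P\in L^1$ and $\hat P$ has compact support in $(-1,1)$. Then $\int J_0H\le U_\mu(A)$.*

*Proof.* The function $\chi_0(t)=4\sin^2(t/2)/t^2$ has spectrum in $[-1,1]$ and satisfies $\sum_j\chi_0(t+2\pi j)=1$. Define

$$H_m(t)=\sum_{j\in\mathbb Z}\chi_0(t/m+2\pi j)\,H(t+2\pi mj).$$

This convex combination obeys the same bounds as $H$, and tends to $H$ pointwise as $m\to\infty$. Testing $H$ against $\chi_0(t/m)e^{-ikt/m}$ shows that the $2\pi$-periodic function $H_m(mt)$ has no harmonics with $|k|\le m-2$. Lemma 2 and (4.6) give

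$$\int J_0H_m\le\Big(\frac m{m-1}\Big)^\mu U_\mu(A).$$

Dominated convergence completes the proof. ∎

## 5 The procedure of the optimal reconstruction

The constraints separate between partons, so we fix $i$ and omit it from $w$, $A$ and $k$. Let $\mathcal D$ be the set of allowed differences $d=h-h^0$. We show that, at fixed $x\in(0,1)$ and as $N_*\to\infty$,

$$\sup_{d\in\mathcal D}\int kd\,dy=w(x)\,N_*^{-\mu}\,\Pi_i(\ln N_*)\,\big[U_\mu(A(x))+o(1)\big].\tag{5.1}$$

If $\Pi_i=0$, we show instead that the supremum is $O(N_*^{-\gamma})$.

Introduce a variable $v$ by $y=Y(v)$, and a frequency $\tau$:

| | $Y(v)$ | base interval | $\tau$ |
|---|---|---|---|
| Case I | $\sin^2(v/2)$ | $(0,\pi)$ | $n$ |
| Case II | $\tanh^2(v/2)$ | $(0,\infty)$ | $\frac2\pi\ln\frac1\varepsilon$ |

Let $Y(v_x)=x$ and $L_x=x/Y'(v_x)$. In both cases $N_*=L_x\tau$.

The function $H(v)=d(Y(v))|Y'(v)|$ is even on $\mathbb R$ and uniformly bounded, by (2.2). On the base interval, admissibility reads

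$$-b_-\le H\le b_+,\qquad b_\pm(v)=w(Y)\,(1\mp A(Y))\,Y'(v).\tag{5.2}$$

**Step 1: the moments remove low frequencies.** Let $0<\eta<1$, and let $P\in L^1$ have spectrum in $|\xi|\le(1-\eta)\tau$. We claim that

$$\Big|\int_{\mathbb R}PH\,dv\Big|\le\frac{2\tau}\pi\,e^{-\eta\pi\tau/2}\,\|P\|_1.\tag{5.3}$$

In Case I, $H$ is $2\pi$-periodic and $\cos kv$ is a polynomial of degree $k$ in $y$. So $H$ has no harmonics below $n$, and the integral vanishes.

In Case II, $\tanh(v/2)$ maps the strip $|\mathrm{Im}\,v|<\pi/2$ conformally onto the unit disc. Thus $P(v)+P(-v)=\Phi(Y(v))$, with $\Phi$ holomorphic in the disc. Fourier inversion gives

$$|\Phi|\le\frac{2\tau}\pi\,\|P\|_1\,e^{(1-\eta)\pi\tau/2}.$$

The same number bounds the $\ell^2$ norm of the Taylor coefficients $\Phi_j$. Abel summation gives $\int PH\,dv=\sum_j\Phi_ja_j(d)$. The Cauchy–Schwarz inequality and $\varepsilon=e^{-\pi\tau/2}$ now give (5.3).

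**Step 2: smooth terms are negligible.** Let $F$ be locally in $\mathcal B^\gamma$ and vanish for $y<x$. By Jackson's theorem [24], there is a polynomial $p$ of degree at most $m=\lfloor\tau/2\rfloor$ with

$$\int_0^1|F/y-p|\,dy=O(\tau^{-\gamma}).$$

Since $yd$ is uniformly bounded, $\int Fd=\int yp\,d+O(\tau^{-\gamma})$. In Case I, $\int yp\,d=0$ for large $n$.

In Case II, expand $p$ in shifted Legendre polynomials. The absolute values of the monomial coefficients of the $l$-th one sum to at most $6^l$. Since $\|p\|_1$ is bounded, $\int yp\,d=O(7^m\varepsilon)$, which is exponentially small in $\tau$. In both cases,

$$\sup_{d\in\mathcal D}\Big|\int Fd\,dy\Big|=O(\tau^{-\gamma}).\tag{5.4}$$

This disposes of the second term in (3.2), and settles the case $\Pi_i=0$.

**Step 3: the singular term is local.** Let $\pi_0$ and $j_0$ be the leading coefficient and degree of $\Pi_i$. With $t=v-v_x$, we have $\ln(Y/x)=t\,g(t)$, where $g$ is smooth and $g(0)=1/L_x$. Hence

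$$\frac1y\,G_\mu\Big(\ln\frac yx\Big)=G_\mu(t)\,\frac{g(t)^{\mu-1}}{Y}.$$

Applying $\Pi_i(-\partial_\mu)$ gives $\sum_{l\le j_0}\Omega_l(t)G^{(l)}_\mu(t)$, with smooth $\Omega_l$ and $\Omega_{j_0}(0)=\pi_0L_x^{1-\mu}/x$.

Take a smooth cutoff $\psi(t)$, equal to one near $t=0$, whose support corresponds to a compact subset of the base interval. Put

$$\sigma(v)=\psi(t)\sum_l\Omega_l(0)\,G^{(l)}_\mu(t).$$

The difference between the singular part of $k$ and $\sigma$ is smooth away from $y=x$. Near $y=x$ it consists of terms $t_+^\mu\ln^lt$ times smooth functions. It is therefore locally in $\mathcal B^\gamma$, and (5.4) applies.

By (5.3), the contribution of $\varphi_\tau*\sigma$ is exponentially small. By (4.5), removing the cutoff from $\sigma-\varphi_\tau*\sigma$ changes it by $O(\tau^{-2})$ in $L^1$. Differentiating $G_\mu(t)=\tau^{1-\mu}G_\mu(\tau t)$ with respect to $\mu$ gives

$$\big(G^{(l)}_\mu-\varphi_\tau*G^{(l)}_\mu\big)(t)=\tau^{1-\mu}\sum_{j\le l}\binom lj(\ln\tau)^{l-j}J_j(\tau t).$$

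Keeping the highest power of $\ln\tau$, we obtain, uniformly on $\mathcal D$,

$$\int kd\,dy=w(x)N_*^{-\mu}\Pi_i(\ln N_*)\Big[\int J_0\tilde H\,dt+o(1)\Big],\qquad\tilde H(t)=\frac{H(v_x+t/\tau)}{w(x)Y'(v_x)}.\tag{5.5}$$

**Step 4: the upper bound.** Take any sequence of allowed differences with $\tau\to\infty$. The functions $\tilde H$ are uniformly bounded, so a subsequence converges weak-* to some $H_\infty$.

The continuity of $b_\pm$ gives $-1-A(x)\le H_\infty\le1-A(x)$. Applying (5.3) to $\tau P(\tau(v-v_x))$ shows that $H_\infty$ satisfies the spectral hypothesis of Lemma 3. Since $J_0\in L^1$, it follows that

$$\limsup\int J_0\tilde H\le U_\mu(A(x)).$$

**Step 5: the bound is attained asymptotically.** Use the square wave $S$ for $A=A(x)$ and a maximizing shift $s$ in (4.3). Fix $0<\eta<1$ and integers $q_0\ge p_0+1$ and $M\ge1$. Define

$$\chi(v)=\Big(\frac{\sin v}{\sin v_x}\Big)^{2q_0}\cos^{2M}\frac{v-v_x}2,\qquad\tau'=n+2q_0+M\qquad\text{(I)},$$

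$$\chi(v)=\Big(\frac v{v_x}\Big)^{2q_0}e^{-M(v-v_x)^2},\qquad\tau'=(1+\eta)\tau\qquad\text{(II)}.$$

Put $X(v)=\chi(v)\,S(\tau'(v-v_x)-s)$, and define $d$ through

$$H(v)=(1-\eta)\,w(x)\,Y'(v_x)\,[X(v)+X(-v)].$$

*Admissibility.* Condition (5.2) holds if

$$(1-\eta)\,b_\pm(v_x)\,[\chi(v)+\chi(-v)]\le b_\pm(v)$$

on the base interval. By (2.2), $b_\pm$ is at least a constant times $\sin^{2p_0+1}v$ in Case I, and a constant times $\tanh^{2p_0+1}(v/2)\,e^{-(p_0+1)v}$ in Case II.

As $M\to\infty$, the ratio $\chi(-v)/b_\pm(v)$ therefore tends to zero uniformly. So does $\chi(v)/b_\pm(v)$ outside any neighborhood of $v_x$. In a small neighborhood of $v_x$, continuity and the factor $1-\eta$ give the inequality. Thus $H$ is admissible for all large $M$, independently of $\tau$.

*Moments in Case I.* The function $\chi$ is a trigonometric polynomial of degree $2q_0+M$. So $X$ has no harmonics below $n$, and the first $n$ moments of $d$ vanish.

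*Moments in Case II.* Let $\Phi$ be any polynomial whose coefficients have $\ell^2$ norm one. Then $|\Phi(y)|\le(1-|y|)^{-1/2}$ in the disc. For $|\omega|<\pi/2$,

$$1-|Y(v+i\omega)|=\frac{2\cos\omega}{\cosh v+\cos\omega}\ge\frac{\cos\omega}{\cosh v}.$$

Choose $\omega<\pi/2$ with $(1+\eta)\omega>\pi/2$. Shifting the contour bounds the Fourier transform of $\Phi(Y)\chi$ by $Ce^{-\omega|\xi|}$, with $C$ independent of $\Phi$.

The square wave contains only the frequencies $j\tau'$ with $j\ne0$, and its Fourier coefficients are bounded. Hence $\int\Phi d\,dy=O(e^{-\omega\tau'})=o(\varepsilon)$. Taking the supremum over $\Phi$ shows that $d\in\mathcal D$ for small $\varepsilon$.

*The value.* Let $b=\lim\tau'/\tau$, which is $1$ or $1+\eta$. Dominated convergence, (4.6) and $|S|\le2$ give

$$\liminf\int J_0\tilde H\ge(1-\eta)\,b^{-\mu}\,U_\mu(A(x))-2\chi(-v_x)\|J_0\|_1 .$$

Let $M\to\infty$ and then $\eta\to0$. Together with (5.5) and Step 4, this proves (5.1). ∎

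## 6 Results and conclusions of the analysis

Replacing $d$ by $-d$ changes $A$ to $-A$ and gives the lower edge of the interval. Summing (5.1) over partons yields the main result.

**Theorem.** *Assume (2.2) and (3.3), at LO, NLO or NNLO. Fix $x\in(0,1)$, and let $\mathcal O^0$ be the value of the observable for the reference input. As $n\to\infty$ in Case I, or $\varepsilon\to0$ in Case II,*

$$\pm(\mathcal O^\pm-\mathcal O^0)=(1+o(1))\,N_*^{-\mu}\sum_i\Pi_i(\ln N_*)\;xf_i(x,Q_0^2)\;U_\mu\big(\pm A_i(x)\big),\tag{6.1}$$

*with $N_*$ given by (2.3) and $U_\mu$ by (4.3).*

Both endpoints of the interval are compatible with the given information. Every reconstruction, linear or not, therefore has worst-case error at least $(\mathcal O^+-\mathcal O^-)/2$. The midpoint of (4.2) attains this value.

For the structure function itself and $0<\nu_q\le1$, the result reads

$$\pm\big(xg_1^\pm-xg_1^0\big)\sim\frac{Z_q\,\Pi(\ln N_*)}{2N_*^{\nu_q}}\sum_{i=q,\bar q}e_i^2\,xf_i(x,Q_0^2)\,U_{\nu_q}(\pm A_i(x)),\tag{6.2}$$

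where

$$U_\nu(A)=\frac{2(2\pi)^\nu}{\Gamma(1+\nu)}\Big[\zeta\Big(-\nu,\frac{1+A}2\Big)-\zeta(-\nu)\Big].$$

The factor $Z_q\Pi(\ln N)N^{-\nu_q}$ is the large-$N$ form of the Wilson coefficient times the non-singlet evolution factor. The optimal error is thus set by the QCD prediction for the moment $N_*$. Singlet mixing and the shape of the gluon input enter only at a higher power.

At LO,

$$\Pi=1,\qquad Z_q=e^{(3/4-\gamma_E)\nu_q},\qquad\nu_q=\frac{16}{33-2n_f}\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)}.$$

Table 1 lists the rates and the ranges in which (3.3) holds.

| Observable | Width of the interval | Range | Upper limit on $\alpha_s(Q_0^2)/\alpha_s(Q^2)$ |
|---|---|---|---|
| $xg_1$ | $N_*^{-\nu_q}\ln^{2\ell}N_*$ | $0<\nu_q<2$ | $e^{27/8}\approx29$ |
| $\int_x^1g_1\,dy$ | $N_*^{-1-\nu_q}\ln^{2\ell}N_*$ | $0\le\nu_q<1$ | $e^{27/16}\approx5.4$ |
| $x\Delta g$ | $N_*^{-\nu_g}$ | $0<\nu_q<4/5$ | $e^{27/20}\approx3.9$ |
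| $\int_x^1\Delta g\,dy$ | $N_*^{-1-\nu_g}$ | $0\le\nu_q<4/9$ | $e^{3/4}\approx2.1$ |

**Table 1:** Optimal rates. The last column is evaluated at LO with $n_f=3$. The quark distributions follow the first two rows without logarithms.

These results can be compared with the Chebyshev–Markov–Stieltjes inequalities. For a positive continuous density $\varrho$ satisfying Szegő's condition, those inequalities leave a gap in the integrated distribution asymptotic to $2\pi\sqrt{x(1-x)}\,\varrho(x)/n$ [25]. Applied to the helicity densities $w(1\pm A)/2$, the narrower of the two resulting intervals for $\int_x^1h\,dy$ has asymptotic width

$$\frac{2\pi}n\sqrt{x(1-x)}\;w\,(1-|A|).$$

The kernel $\kappa=xe^uG_1(u)$ of this observable has the form (3.2) with $\mu=1$ and $\Pi_i=x$. Since $U_1(A)=\frac\pi2(1-A^2)$, Eq. (5.1) gives the optimal width

$$\frac\pi n\sqrt{x(1-x)}\;w\,(1-A^2).$$

Using both bounds in (2.1) thus gains a factor $2/(1+|A|)$ already at the input scale. At higher scales the truncated moments gain a power of $n$, and point values become bounded as well.

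The theorem has several limitations. The limit is taken at fixed $x$, and we have not given an explicit bound on the $o(1)$ term. For a small number of moments one should use the exact formula (4.2). With $n=10$, for example, $N_*<1$ for $x<1/101$, so the asymptotic regime is far away at small $x$. Higher twists, mass effects and uncalculated perturbative orders are not included.

The convergence is slow, particularly in Case II, and (6.1) shows that this cannot be avoided. A reconstruction that quotes a narrower interval than (4.2) relies on information beyond the moments and positivity, such as the functional form of a valon model.
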